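\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LC}{\mathrm{LC}^1}
\newcommand{\U}{\mathcal U}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title{On homological $Z_n$-sets and universal coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Banakh, Cauty and Karassev, the homotopical and the
homological $Z_n$-set properties are equivalent for homotopical
$Z_2$-sets in Tychonov $\LC$-spaces. We give a short proof. The
homological property is local, so it passes to the universal covering
of any connected open set, and there the Hurewicz Theorem for simply
connected pairs applies. The proof works for all $n\le\infty$ and all
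Hausdorff $\LC$-spaces. It also yields the version of the theorem for
non-closed sets.
\end{abstract}

\maketitle

Let $A$ be a closed subset of a space $X$ and $0\le n\le\infty$. There
are two natural ways to say that $A$ cannot be seen in dimensions up to
$n$. The first goes back to H.~Toru\'nczyk \cite{To}: $A$ is a
{\em homotopical $Z_n$-set} if, for every open cover $\U$ of $X$, every
map $I^n\to X$ can be moved off $A$ by a homotopy each of whose tracks
lies in a member of $\U$. The second is algebraic: $A$ is a
{\em homological $Z_n$-set} if $H_k(U,U\setminus A)=0$ whenever
$U\subset X$ is open and $k\le n$. The principal theorem of T.~Banakh,
R.~Cauty and A.~Karassev \cite[Theorem 3.3]{BCK} says that {\em the two
properties are equivalent when $X$ is a Tychonov $\LC$-space and $A$ is
a homotopical $Z_2$-set}. These authors trace special cases to
N.~Kroonenberg \cite{Kro} and to R.~Daverman and J.~Walsh \cite{DW},
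among others. The later papers \cite{KV} and \cite{Va} apply the theorem
and refer to \cite{BCK} for its proof.

That proof is an induction on dimension. Each step invokes Toru\'nczyk's
theorem on locally $n$-negligible sets, which is carried over from
normal to Tychonov spaces by means of pseudometrics. It then applies the
Hurewicz Theorem for non-simply connected pairs to a small neighborhood,
and computes with the action of the fundamental group to show that the
remaining homotopy classes die in a larger neighborhood.

In Section~\ref{s:cover} we replace this induction by one passage to a
universal covering, which treats all dimensions at once. In
Section~\ref{s:Z} we translate the result into the language of
$Z_n$-sets, and this finishes the proof. It uses neither Toru\'nczyk's
theorem, nor pseudometrics, nor the action of the fundamental group, and
needs the Hurewicz Theorem only for simply connected pairs.

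Section~\ref{s:neg} is a supplement. There we recover the whole of
\cite[Theorem 2.1]{BCK}, which concerns arbitrary subsets, including the
part that \cite{BCK} quotes from \cite{To}.

\section{Preliminaries}

We put $I=[0,1]$, so that $I^\infty$ is the Hilbert cube and
$\partial I^0=\emptyset$. The letter $k$ always denotes an integer,
while $n$ may be infinite. Homology is singular, with integer
coefficients. Simplicial complexes are identified with their polyhedra,
taken with the weak topology.

A space $X$ is an {\em $\LC$-space} if every neighborhood $U$ of a point
contains a neighborhood $V$ of that point such that all maps $S^0\to V$
and $S^1\to V$ are null-homotopic in $U$. (This is the standard meaning,
and the one used in the proof of \cite[Theorem 2.1]{BCK}.) In such a
space each path component of an open set is open, locally path-connected
and semilocally simply connected. So it has a simply connected covering
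space \cite[\S1.3]{Hat}.

A map $(I^k,\partial I^k)\to(Y,B)$ is {\em compressible} if it is
homotopic, as a map of pairs, to a map into $B$. The homotopy can then
be chosen stationary on $\partial I^k$. The pair $(Y,B)$ is
{\em $n$-connected} if all such maps with $0\le k\le n$ are
compressible. Equivalently, $B$ meets every path component of $Y$ and
$\pi_k(Y,B,b)=0$ for all $b\in B$ and $1\le k\le n$; see
\cite[\S4.1]{Hat}.

We shall use three textbook facts.
\begin{itemize}
\item[(A)] If $(Y,B)$ is $n$-connected, then $H_k(Y,B)=0$ for $k\le n$;
see the proof of \cite[Proposition 4.21]{Hat}.
\item[(B)] If $Y$ and $B$ are simply connected and $H_k(Y,B)=0$ for
$k\le n$, then $(Y,B)$ is $n$-connected. This is the Hurewicz Theorem
\cite[Theorem 4.32]{Hat}.
\item[(C)] For a surjective covering map $p:\tilde Y\to Y$, the pair
$(Y,B)$ is $n$-connected if and only if $(\tilde Y,p^{-1}(B))$ is.
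Indeed, maps of cubes and their homotopies can be both lifted and
projected.
\end{itemize}

\section{Detecting negligible sets in universal coverings}\label{s:cover}

In this section $A$ is an arbitrary subset of a space $X$. We write
$H_k(U|A)$ for $H_k(U,U\setminus A)$.

\begin{definition}
The set $A$ is called
\begin{itemize}
\item {\em $n$-negligible} if $(U,U\setminus A)$ is $n$-connected for
every open $U\subset X$;
\item {\em homologically $n$-negligible} if $H_k(U|A)=0$ for every open
$U\subset X$ and every $k\le n$.
\end{itemize}
\end{definition}

The second property is local. For closed sets this is
\cite[Proposition 3.6]{BCK}, and the same Mayer--Vietoris argument
proves it in general.

\begin{lemma}\label{local}
If $H_k(V|A)=0$ for all $k\le n$ and all members $V$ of some base of
$X$, then $A$ is homologically $n$-negligible.
\end{lemma}

\begin{proof}
Let $0\le k\le n$ and assume that $H_{k-1}(U|A)=0$ for all open $U$, as
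is the case for $k=0$. The Mayer--Vietoris sequence
$$H_k(V|A)\oplus H_k(W|A)\to H_k(V\cup W|A)\to H_{k-1}(V\cap W|A)=0$$
of open sets $V,W$ shows that $H_k(U|A)=0$ for every finite union $U$ of
basic sets. A relative cycle in an arbitrary open set lies in a finite
union of its basic subsets, and hence bounds.
\end{proof}

The next theorem is the heart of the proof.

\begin{theorem}\label{cover}
Let $A$ be a homologically $n$-negligible subset of an $\LC$-space $X$,
and let $U\subset X$ be open. If the pair $(U,U\setminus A)$ is
$2$-connected, then it is $n$-connected.
\end{theorem}

\begin{proof}
The path components of $U$ are open and can be treated separately, so
assume that $U$ is path-connected. Let $p:\tilde U\to U$ be the
universal covering and $\tilde A=p^{-1}(U\cap A)$.

The open sets $V\subset\tilde U$ that $p$ maps homeomorphically onto
open subsets of $U$ form a base of $\tilde U$. For each of them
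$H_k(V|\tilde A)\cong H_k(p(V)|A)=0$ when $k\le n$. By
Lemma~\ref{local},
$$H_k(\tilde U,\tilde U\setminus\tilde A)=0\quad\text{for all }k\le n.$$

By (C), the pair $(\tilde U,\tilde U\setminus\tilde A)$ is
$2$-connected. Since $\tilde U$ is simply connected, the exact homotopy
sequence shows that so is $\tilde U\setminus\tilde A$. Thus this pair is
$n$-connected by (B), and $(U,U\setminus A)$ is $n$-connected by (C).
\end{proof}

\begin{remark}
Testing connectivity by the homology of universal coverings is a
classical device of J.~H.~C.~Whitehead \cite{Wh}. The observation made
here is that, by locality, the required homology of the covering
vanishes automatically. We have not seen the theorem proved in this way,
but \cite{BCK} describes its statement as folklore, so the argument may
have occurred to others.
\end{remark}

\section{Characterizing homotopical $Z_n$-sets}\label{s:Z}

It remains to identify homotopical $Z_n$-sets with closed $n$-negligible
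sets. This identification is essentially due to Toru\'nczyk \cite{To};
see also \cite[Theorem 3.2]{BCK}. We prove it directly by the usual
carrier argument, of the kind used by M.~McCord \cite{Mc}.

A {\em carrier} on a simplicial complex $K$ assigns to each simplex
$\sigma$ an open set $U_\sigma\subset X$ so that $U_\sigma\subset U_\tau$
whenever $\sigma\subset\tau$. A map $h$ from a subset of $K\times I$ to
$X$ is {\em carried} if $h(z,t)\in U_\sigma$ whenever $z\in\sigma$ and
$h(z,t)$ is defined.

\begin{lemma}\label{carrier}
Let $A\subset X$ be $n$-negligible, let $(K,L)$ be a simplicial pair
with $\dim K\le n$, and fix a carrier on $K$. Every carried map
$h:K\times\{0\}\cup L\times I\to X$ with
$h(L\times\{1\})\subset X\setminus A$ has a carried extension
$h:K\times I\to X$ with $h(K\times\{1\})\subset X\setminus A$.
\end{lemma}

\begin{proof}
We treat the simplexes $\sigma\not\subset L$ in order of increasing
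dimension. The boundary of the ball $\sigma\times I$ consists of two
disks, $D=\sigma\times\{0\}\cup\partial\sigma\times I$ and
$\sigma\times\{1\}$, which meet along their common boundary. On the
first we already have a map
$h:(D,\partial D)\to(U_\sigma,U_\sigma\setminus A)$. A compression of
this map, stationary on $\partial D$, gives an extension
$\sigma\times I\to U_\sigma$ that sends the second disk into
$U_\sigma\setminus A$.
\end{proof}

\begin{proposition}\label{dict}
A closed subset $A$ of a Hausdorff space $X$ is a homotopical $Z_n$-set
if and only if it is $n$-negligible.
\end{proposition}

\begin{proof}
Let $A$ be a homotopical $Z_n$-set, $U\subset X$ be open, $k\le n$, and
$f:(I^k,\partial I^k)\to(U,U\setminus A)$ be a map. Since $I^k$ is a
retract of $I^n$, we can move $f$ off $A$ by a homotopy whose tracks lie
in members of the open cover
$$\{\,U\setminus A,\quad U\setminus f(\partial I^k),\quad
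X\setminus f(I^k)\,\}$$
of $X$. No track starts in the third set, and no track of a point of
$\partial I^k$ starts in the second. So this homotopy compresses $f$ in
$(U,U\setminus A)$.

Conversely, let $A$ be $n$-negligible, $\U$ be an open cover of $X$, and
$f:I^n\to X$ be a map. If $n<\infty$, triangulate $I^n$ so finely that
$f$ maps each simplex $\sigma$ into some $W_\sigma\in\U$.
Lemma~\ref{carrier}, with $L=\emptyset$ and the carrier
$U_\sigma=\bigcap_{\tau\supset\sigma}W_\tau$, gives the required
homotopy.

If $n=\infty$, the Lebesgue Number Lemma gives a splitting
$I^\infty=I^m\times Q$, where $Q$ is the product of the remaining
intervals, and a triangulation of $I^m$ such that each
$f(\sigma\times Q)$ lies in some $W_\sigma\in\U$. Construct a homotopy
$h$ as above for the map $z\mapsto f(z,0)$. Then the homotopy
$f(z,(1-t)q)$, followed by $h(z,t)$, moves $f$ off $A$ and keeps
$\sigma\times Q$ inside $W_\sigma$.
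\end{proof}

We arrive at the theorem of Banakh, Cauty and Karassev, with
``Hausdorff'' in place of ``Tychonov''.

\begin{theorem}\label{main}
Let $X$ be a Hausdorff $\LC$-space, $A\subset X$ be a homotopical
$Z_2$-set, and $0\le n\le\infty$. Then $A$ is a homotopical $Z_n$-set
exactly when it is a homological $Z_n$-set.
\end{theorem}

\begin{proof}
By Proposition~\ref{dict}, the set $A$ is $2$-negligible, and it is a
homotopical $Z_n$-set if and only if it is $n$-negligible. By (A) and
Theorem~\ref{cover}, the latter holds if and only if $A$ is a
homological $Z_n$-set.
\end{proof}

\section{On locally $n$-negligible sets}\label{s:neg}

The same lemmas apply to Toru\'nczyk's notion for non-closed sets. A set
$A\subset X$ is {\em locally $n$-negligible} \cite{To} if, for
$0\le k\le n$, every neighborhood $U$ of a point contains a neighborhood
$V$ of that point such that all maps
$(I^k,\partial I^k)\to(V,V\setminus A)$ are compressible in
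$(U,U\setminus A)$. The following is \cite[Theorem 2.1]{BCK}. For normal
spaces its first half is \cite[Theorem 2.3]{To}.

\begin{theorem}\label{full}
Let $X$ be a Tychonov space and $A\subset X$. These conditions are
equivalent:
\begin{enumerate}
\item $A$ is locally $n$-negligible;
\item for every simplicial pair $(K,L)$ with $\dim K\le n$, continuous
pseudometric $\rho$ on $X$ and map $\varepsilon:K\to(0,\infty)$, each
map $h:K\times\{0\}\cup L\times I\to X$ that satisfies
$$\rho(h(z,t),h(z,0))<\varepsilon(z)\quad\text{and}\quad h(z,1)\notin A$$
on its domain extends to a map $K\times I\to X$ with the same two
properties;
\item $A$ is $n$-negligible;
\item the open sets $V$ with $(V,V\setminus A)$ $n$-connected form a
base of $X$.
\end{enumerate}
For a locally $2$-negligible set $A$ in an $\LC$-space $X$ they are also
equivalent to:
\begin{enumerate}
\setcounter{enumi}{4}
\item $A$ is homologically $n$-negligible;
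\item the open sets $V$ with $H_k(V|A)=0$ for all $k\le n$ form a base
of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(3)\Ra(4)\Ra(1)$ are immediate.
\smallskip

$(1)\Ra(3)$. Let $0\le k\le n$ and assume that $A$ is
$(k-1)$-negligible, which is no condition for $k=0$. Take a map
$f:(I^k,\partial I^k)\to(U,U\setminus A)$ with $U$ open. By (1), we can
triangulate $I^k$ so that each $f(\sigma)$ lies in an open set
$W_\sigma\subset U$ such that all maps
$(I^k,\partial I^k)\to(W_\sigma,W_\sigma\setminus A)$ are compressible
in $(U,U\setminus A)$. Lemma~\ref{carrier}, with the carrier
$U_\sigma=\bigcap_{\tau\supset\sigma}W_\tau$, moves the $(k-1)$-skeleton
off $A$ by a carried homotopy stationary on $\partial I^k$. For each
$k$-simplex $\tau$, the disk $\tau\times\{0\}\cup\partial\tau\times I$
is now mapped into $W_\tau$, with boundary off $A$. Compressing it in
$(U,U\setminus A)$ extends the homotopy over $\tau\times I$, as in the
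proof of the lemma. Thus $f$ is compressible, and $A$ is $k$-negligible.
\smallskip

$(2)\Ra(1)$. Given a neighborhood $U$ of $x$, choose $\rho$ so that the
open $1$-ball about $x$ lies in $U$. Let $V$ be the open $\frac12$-ball
about $x$, and apply (2) with $(K,L)=(I^k,\partial I^k)$,
$\varepsilon=\frac12$ and $h$ stationary on $L$.
\smallskip

$(3)\Ra(2)$. For $z\in K$ let $B_z$ be the open $\varepsilon(z)$-ball
about $h(z,0)$, and let $T_z\subset B_z$ be the compact set of the
prescribed values $h(z,t)$. Choose a concentric open ball
$W_z\supset T_z$ of smaller radius. Since $h$ and $\varepsilon$ are
continuous, $L$ is closed and $I$ is compact, $z$ has an open
neighborhood $N_z$ with
$$T_y\subset W_z\subset B_y\quad\text{for all }y\in N_z.$$
Every open cover of a complex is refined by the closed vertex stars of
some subdivision \cite[Theorem 16.4]{Mu}. So we may assume that for each
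$\sigma$ the union $\St\sigma$ of the simplexes containing $\sigma$ lies
in some $N_z$. The interiors $U_\sigma$ of the sets
$\bigcap_{y\in\St\sigma}B_y$ form a carrier, and
$T_y\subset U_\sigma\subset B_y$ for $y\in\sigma$. Now apply
Lemma~\ref{carrier}.
\smallskip

Finally, $(5)\Leftrightarrow(6)$ is Lemma~\ref{local} and $(3)\Ra(5)$ is
(A). A locally $2$-negligible set is $2$-negligible by $(1)\Ra(3)$, so
Theorem~\ref{cover} gives $(5)\Ra(3)$.
\end{proof}

\begin{remark}
An input like (B) is unavoidable. Let $A$ be the vertex of the cone over
a simply connected compact polyhedron $P$. In this case
Theorem~\ref{full} says that $P$ is $(n-1)$-connected if and only if its
reduced homology vanishes in dimensions below $n$, which is already a
form of the Hurewicz Theorem.
\end{remark}

\end{document}
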